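\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\pw}{\operatorname{pw}}
\begin{document}

\title{Palindromes and commutators in finitely generated groups: infinite width and uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a group, generated by three involutions, in which every element is
a product of two commutators but whose palindromic width is infinite. Thus
finite commutator width does not imply finite palindromic width; this settles
the remaining half of a problem of Bardakov and Gongopadhyay. In the same
group, every non-trivial word has width at most seven, while the bi-invariant
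word norm grows linearly on a cyclic subgroup.

On the other hand, every finitely generated group has a finite generating set
for which all its elements are palindromes; this answers questions of Riley and
Sale. For soluble groups, finite commutator width does imply finite palindromic
width, whatever the generators.
\end{abstract}

\section*{Contents}

\noindent\S 1. \ Introduction

\noindent\S 2. \ The Key Theorem

\noindent\S 3. \ Proof of the Key Theorem

\noindent\S 4. \ Word combinatorics

\noindent\S 5. \ The first inequality: few bad markers

\noindent\S 6. \ The second inequality: many bad markers

\noindent\S 7. \ Changing the generators

\noindent\S 8. \ Soluble groups and wreath products

\section{Introduction}

Let $G$ be a group with a finite generating set $X$. An element of $G$ is a
\emph{palindrome} if it is represented by a word on $X^{\pm1}$ that reads the
same in both directions. The \emph{palindromic width} $\pw(G,X)$ is the least
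$k$, possibly infinite, such that every element of $G$ is a product of at most
$k$ palindromes. The \emph{commutator width} of $G$ is defined in the same way,
using commutators and the elements of the derived group $G^{\prime}$.

In the first examples to be studied, the two widths were finite or infinite
together. Both are infinite for a non-abelian free group on its basis
\cite{BST}, and both are finite for a finitely generated soluble group of
derived length at most three \cite{Rh}, \cite{BG2}. Bardakov and Gongopadhyay
(\cite{BG1}, Problem 2; see also \cite{BGSVW}) asked whether this reflects a
general connection. There are two implications to consider:

\begin{description}
\item[(a)] if $\pw(G,X)$ is finite then $G$ has finite commutator width;

\item[(b)] if $G$ has finite commutator width then $\pw(G,X)$ is finite.
\end{description}

Fink and Thom \cite{FT} found counterexamples to (a). To refute (b) one needs a
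lower bound for palindromic length, and obstructions of this kind are scarce, as
is pointed out in \cite{RS}, \S 6. The usual one is an unbounded
quasimorphism, but a perfect group of finite commutator width has none. We shall
show that (b) fails nevertheless, even if we assume much more about $G$.

\begin{theorem}
\label{main}There is a group $G$, generated by a set $X=\{a,b,c\}$ of three
involutions, with the following properties.

\emph{(i)} Every element of $G$ is a product of two commutators.

\emph{(ii)} For each non-trivial group word $w$, every element of $G$ is a
product of seven values of $w$.

\emph{(iii)} If $(cab)^{N}$ is a product of $k$ palindromes, or of $k$
conjugates of elements of $X$, where $N\geq1$, then $N<6(k+1)$.

In particular $\pw(G,X)=\infty$.
\end{theorem}

The least number of conjugates of generators needed to express an element is its
\emph{bi-invariant word norm}. So $G$ is a finitely generated, uniformly perfect
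group that carries a stably unbounded conjugation-invariant norm, in the sense
of \cite{BIP}.

\subsection*{Uniform bounds}

It is essential in Theorem \ref{main} that the generators are prescribed. Riley
and Sale (\cite{RS}, \S 6) raised the problem of how palindromic width depends
on $X$. They asked whether finite commutator width characterizes the groups of
finite palindromic width for \emph{some} finite generating set, and whether
soluble groups of large derived length have finite palindromic width for some, or
for all, such sets (Question 6.2). When the generators may be chosen, there turns
out to be no obstruction at all.

\begin{theorem}
\label{some}Every $d$-generator group $G$ has a generating set $X$, with
$|X|<2^{d}$, such that every element of $G$ is a palindrome.
\end{theorem}

For example, the free group on $x$ and $y$ has infinite palindromic width for
$\{x,y\}$, and width one for $\{x,y,xy\}$.

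We do not settle the `all' part of Question 6.2. We show instead that it is the
same problem as Question 4.34 of the Kourovka Notebook \cite{K}, which asks if
every finitely generated soluble group has finite commutator width.

\begin{theorem}
\label{soluble}\emph{(i)} If a finitely generated soluble group $G$ has finite
commutator width, then $\pw(G,X)$ is finite for every finite generating set $X$.

\emph{(ii)} Let $n\geq1$. All finitely generated soluble groups of derived
length $n$ have finite commutator width if and only if all of them have finite
palindromic width for all their finite generating sets.
\end{theorem}

Our last result concerns restricted wreath products, with their natural
generators. Riley and Sale \cite{RS} obtained a finite bound when the top group
is free abelian, and Fink \cite{F} treated other top groups after an adjustment
of the generating set. No restriction or adjustment is needed.

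\begin{theorem}
\label{wreath}Let $A$ and $B$ be generated by finite sets $X$ and $Y$. Then
\[
\pw(A\wr B,X\cup Y)\leq\pw(A,X)+\pw(B,Y)+3|Y|.
\]
\end{theorem}

\subsection*{Arrangement of the paper}

In \S 2 we formulate a Key Theorem about surjective word maps, and derive Theorem
\ref{main} from it. The group is constructed in \S 3, where the Key Theorem is
reduced to two inequalities. These are proved in \S \S 5 and 6, using the lemmas
on planar pictures in \S 4.

The last two sections can be read separately. Theorem \ref{some} is proved in
\S 7, and Theorems \ref{soluble} and \ref{wreath} in \S 8.

\subsection*{Historical remarks}

The constructions closest to ours are those of Muranov \cite{M1}, \cite{M2}. He
used diagrams on surfaces to control commutator length and square length in
finitely generated groups, and showed in particular that these can be unbounded
when stable commutator length vanishes. We too impose one long relation for each
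equation that is to be solved. Here, however, every verbal length is to be
bounded, and we rely on the difference between planar surfaces and surfaces of
higher genus. Pictures are the duals of van Kampen diagrams; the facts in \S 4
are versions of standard ones (see \cite{LS}, Chapter V, and \cite{BP}), and are
proved for completeness.

Fink and Thom \cite{FT} proved that a finitely generated simple group has
palindromic width one for a suitable generating set, and that a just infinite
one has finite width for a suitable set. Their idea of exploiting relations whose
reversals are not relations is the basis of \S 7. The description of $[A,G]$ used
in \S 8 goes back to Rhemtulla \cite{Rh}. The elimination of unknowns in the
proof of Theorem \ref{wreath} is a simple case of the procedure of Nikolov and
Segal in \cite{NS}, \S 9.

\subsection*{Notation}

We write $x^{y}=y^{-1}xy$ and $[x,y]=x^{-1}x^{y}$. For a subset $S$ of a group,
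$S^{\ast k}$ is the set of products of $k$ elements of $S$. The reverse of a word
$w$ is $\overline{w}$, and its length is $|w|$.

An \emph{alphabet} is a set $\mathcal{A}$ with an involution $y\mapsto y^{-1}$,
which may have fixed points. Its group is
\[
\Phi(\mathcal{A})=\left\langle \mathcal{A}\mid yy^{-1}=1\ \ (y\in\mathcal{A})\right\rangle .
\]
A word is \emph{reduced} if no two consecutive letters are mutually inverse, and
each element of $\Phi(\mathcal{A})$ is represented by a unique reduced word. A
word of length at least two is \emph{cyclically reduced} if the same holds when
it is read round a circle. We shall use free groups, and the group
\[
W=\left\langle a,b,c\mid a^{2}=b^{2}=c^{2}=1\right\rangle ,
\]
whose alphabet consists of three self-inverse letters.

\section{The Key Theorem}

\noindent\textbf{Definition} Let $R$ be a cyclically reduced word in a free
group. A pair of cyclically consecutive letters of $R$ is \emph{rigid} if the
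two-letter word that it spells occurs nowhere else in the cyclic word $R$, and
nowhere in the cyclic word $R^{-1}$. We call $R$ \emph{admissible} if it has at
least seven rigid pairs.

\medskip

\noindent\textbf{Key Theorem} \ \emph{There is a quotient $G$ of $W$ such that}

(i) \emph{for every admissible word $R$, each element of $G$ is a value of $R$;}

(ii) \emph{if $N\geq1$ and $(cab)^{N}$ is a product in $G$ of $k$ conjugates of
$a$, $b$ and $c$, then $N<6(k+1)$.}

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Take the group $G$ of the Key Theorem. It is infinite, by (ii) with $k=0$. As two
involutions generate a soluble group, and $G$ will be seen to be perfect, none of
$a,b,c$ is trivial in $G$.

All eight consecutive pairs in $[x_{1},x_{2}][x_{3},x_{4}]$ are rigid, so this
word is admissible. This gives (i).

Let $w$ be a non-empty reduced word, and let $w_{1},\ldots,w_{7}$ be copies of
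$w$ on disjoint sets of variables. The word $R=w_{1}\cdots w_{7}$ is cyclically
reduced. Taking subscripts modulo $7$, the cyclic word $R$ passes exactly once
from the variables of $w_{i}$ to those of $w_{i+1}$, and $R^{-1}$ never does. So
the seven junctions are rigid, and (ii) follows.

Since the generators are involutions, a palindrome is either trivial or conjugate
to a generator. Hence (iii) follows from part (ii) of the Key Theorem.
\end{proof}

\section{Proof of the Key Theorem}

\subsection*{The general idea}

For every admissible $R$ and every $g\in W$ we impose a relation
$R(\mathbf{u})=g$, where the entries of $\mathbf{u}$ are long words made up of
recognizable pieces, which we call markers. This takes care of (i).

An expression for $(cab)^{N}$ as a product of $k$ conjugates of generators gives
a picture on the sphere, in which the letters of various relators are joined in
pairs. Call a marker bad if it is not joined, as a whole, to another marker.
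Euler's formula shows that there are not many bad markers. But the $N$ markers in
$(cab)^{N}$ are bad. Moreover, the markers that are not bad form smaller pictures
over the words $R$, and a second use of Euler's formula shows that these must have
many loose ends. Comparing the two estimates gives (ii).

\subsection*{The relators}

For $m\geq1$ put
\[
\mu_{m}=c(ab)^{m}c,\qquad\text{so that}\qquad\mu_{m}^{-1}=c(ba)^{m}c.
\]
The words $\mu_{m}^{\pm1}$ are all distinct.

List as $(R_{1},g_{1}),(R_{2},g_{2}),\ldots$ all pairs consisting of an
admissible word in the variables $x_{1},x_{2},\ldots$ and an element of $W$. Fix
$n$ for the moment, and write $g=g_{n}$ and $R_{n}=y_{1}\cdots y_{l}$, where each
$y_{i}$ is a variable or the inverse of one.

To the variables of $R_{n}$ and their inverses assign distinct positive multiples
$e(y)$ of $|g|+1$, and put $\xi(y)=(ab)^{e(y)}$. Define the \emph{fillers}
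$f_{1},\ldots,f_{l}$ to be the reduced words representing
\[
f_{i}=\xi(y_{i})\,\xi(y_{i+1}^{-1})^{-1}\quad(i<l),\qquad
f_{l}=\xi(y_{l})\,g^{-1}\,\xi(y_{1}^{-1})^{-1}.
\]

\begin{lemma}
\label{filler}Each filler is non-empty, and neither begins nor ends with $c$.
\end{lemma}

\begin{proof}
As $R_{n}$ is cyclically reduced, $y_{i}\neq y_{i+1}^{-1}$ and
$y_{l}\neq y_{1}^{-1}$. So for $i<l$ the filler $f_{i}$ is a non-trivial power of
$ab$.

If $g\in\left\langle a,b\right\rangle$ then $f_{l}\in\left\langle
a,b\right\rangle$, and $f_{l}\neq1$ since $\xi(y_{1}^{-1})^{-1}\xi(y_{l})$ is
longer than $g$. Otherwise the reduced form of $g^{-1}$ is $hzh^{\prime}$, where
$h,h^{\prime}\in\left\langle a,b\right\rangle$ and $z$ begins and ends with $c$.
Then $\xi(y_{l})h$ and $h^{\prime}\xi(y_{1}^{-1})^{-1}$ are non-trivial elements
of $\left\langle a,b\right\rangle$, again by comparison of lengths, and the claim
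follows.
\end{proof}

Put
\begin{equation}
\varphi_{n}=|f_{1}|+\cdots+|f_{l}|,\qquad M_{n}=6\varphi_{n}+36. \label{M}
\end{equation}
Having done this for every $n$, choose integers $m(n,x,j)\geq2$, \emph{all
different}, where $n\geq1$, $x$ is a variable of $R_{n}$ and $1\leq j\leq M_{n}$.
Again suppressing $n$, define the \emph{cores}
\[
U_{x}=c\,(ab)^{m(n,x,1)}\,c\,(ab)^{m(n,x,2)}\,c\cdots(ab)^{m(n,x,M_{n})}\,c,
\qquad U_{x^{-1}}=U_{x}^{-1},
\]
and set
\[
r_{n}=U_{y_{1}}f_{1}U_{y_{2}}f_{2}\cdots U_{y_{l}}f_{l}.
\]
By Lemma \ref{filler}, $r_{n}$ is cyclically reduced. Our group is
\[
G=W/\left\langle \!\left\langle r_{1},r_{2},\ldots\right\rangle \!\right\rangle .
\]

Put $u_{y}=\xi(y^{-1})^{-1}U_{y}\,\xi(y)$. Then $u_{y^{-1}}=u_{y}^{-1}$, and
$r_{n}$ is conjugate in $W$ to $u_{y_{1}}\cdots u_{y_{l}}g_{n}^{-1}$. So the image
of $g_{n}$ in $G$ is a value of $R_{n}$. This proves part (i) of the Key Theorem.

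\subsection*{Pictures}

A \emph{picture} over an alphabet $\mathcal{A}$ consists of finitely many
disjoint discs in the oriented sphere, called \emph{vertices}, and finitely many
disjoint arcs, which meet the discs just in their endpoints. Each end of an arc
carries a letter of $\mathcal{A}$, and the two ends carry mutually inverse
letters. We say that these two letters are \emph{joined}. Every vertex meets some
arc, and its \emph{label} is the word read clockwise round it from a chosen
starting point. Subwords of labels are always understood cyclically.

The ends of the arcs divide the boundary of a vertex into \emph{corners}. A
\emph{face} is a boundary circle of a small regular neighbourhood of the union of
the vertices and arcs. It runs alternately along corners and sides of arcs, and
its \emph{length} is the number of its corners. Each corner belongs to one face.
A corner is \emph{flat} if this face has length $2$, and \emph{sharp} otherwise.

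If the corner between two consecutive letters $y,y^{\prime}$ is flat, then these
letters are joined to two consecutive letters of some label, spelling
$(yy^{\prime})^{-1}$, and the corner between the latter is also flat. Hence:

\begin{description}
\item[$(\ast)$] if all the corners between successive letters of a subword $z$ of
a label are flat, then $z$ is joined letter by letter to a subword $z^{-1}$ of a
label, which has the same property.
\end{description}

The following two lemmas will be proved in \S 4.

\medskip

\noindent\textbf{Lemma \ref{vK}} \ \emph{Non-empty words $w_{1},\ldots,w_{s}$ are
the labels of the vertices of some picture if and only if
$w_{1}^{h_{1}}\cdots w_{s}^{h_{s}}=1$ for some $h_{i}\in\Phi(\mathcal{A})$.}

\medskip

\noindent\textbf{Lemma \ref{Euler}} \ \emph{Suppose that a picture has $V\geq1$
vertices, and that each label is either a single letter or cyclically reduced.
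Then it has fewer than $6V$ sharp corners.}

\subsection*{The proof}

We now prove part (ii) of the Key Theorem. Suppose that $(cab)^{N}$ is a product
in $G$ of $k$ conjugates of generators. We may assume that $N\geq2$. By Lemma
\ref{vK} there is a picture $\mathcal{P}$ over $\{a,b,c\}$ with one vertex
labelled $(cab)^{N}$, with $k$ vertices labelled by single letters, and with all
its other vertices labelled by words $r_{n}^{\pm1}$. These last are the
\emph{relator vertices}. Choose $\mathcal{P}$ with as few of them as possible,
and let $V_{n}$ be the number labelled $r_{n}$ or $r_{n}^{-1}$.

An arc is \emph{cancelling} if, for some $n$ and $i$, it joins the $i$th letter of
a label $r_{n}$ to the $i$th letter from the end of a label $r_{n}^{-1}$.

\begin{lemma}
\label{cancel}The picture $\mathcal{P}$ has no cancelling arc.
\end{lemma}

\begin{proof}
Such an arc would connect two different vertices. Fuse them into one along the
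arc. Up to a cyclic shift, the new label has the form $zz^{-1}$, so it is trivial
in $W$. By Lemma \ref{vK}, some product of conjugates of the other labels is
trivial. By the same lemma there is a picture having just those labels. It has two
relator vertices fewer than $\mathcal{P}$, a contradiction.
\end{proof}

\noindent\textbf{Definition} A \emph{marker} of $\mathcal{P}$ is an occurrence of
some $\mu_{m}^{\pm1}$, either in the label $(cab)^{N}$ or inside a core of a
relator vertex. A marker is \emph{good} if all the corners between its successive
letters are flat, and the subword joined to it by $(\ast)$ is again a marker.
Otherwise it is \emph{bad}.

\medskip

The label $(cab)^{N}$ contains $N$ markers, each spelling $\mu_{1}$, and every
core of $r_{n}^{\pm1}$ contains $M_{n}$ markers. Let $\beta$ be the number of bad
markers in $\mathcal{P}$. We shall establish

\medskip

\noindent\textbf{Proposition \ref{first}}
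\ $\displaystyle\beta<6(k+1)+\sum_{n}(\varphi_{n}+6)V_{n}.$

\medskip

\noindent\textbf{Proposition \ref{second}}
\ $\displaystyle\beta\geq N+\frac{1}{6}\sum_{n}M_{n}V_{n}.$

\medskip

The two sums are finite, and by (\ref{M}) they contribute equally. Therefore
$N<6(k+1)$, as required. \ \rule{0.5em}{0.5em}

\section{Word combinatorics}

\begin{lemma}
\label{vK}Non-empty words $w_{1},\ldots,w_{s}$ are the labels of the vertices of
some picture if and only if $w_{1}^{h_{1}}\cdots w_{s}^{h_{s}}=1$ for some
$h_{i}\in\Phi(\mathcal{A})$.
\end{lemma}

\begin{proof}
The order of the factors is immaterial, since $xy=yx^{y}$. Note also that a word
written round the boundary of a disc is trivial in $\Phi(\mathcal{A})$ precisely
when its letters can be joined in inverse pairs by disjoint arcs inside the disc.
Indeed, an innermost arc corresponds to the deletion of two adjacent inverse
letters.

Suppose that the word $\prod h_{i}^{-1}w_{i}h_{i}$ is trivial. Write it along the
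equator, and join its letters in inverse pairs in the northern hemisphere. In the
southern hemisphere place a disc labelled $w_{i}$ beside the subword $w_{i}$, and
extend the arcs from that subword to the disc. Then connect each letter of
$h_{i}^{-1}$ to the corresponding letter of $h_{i}$, using nested arcs that pass
round the disc. Discard any closed curves. The remaining curves connect mutually
inverse letters on the discs, and we have a picture.

Conversely, suppose we are given a picture. Draw paths from a base point to the
starting points of the vertices, disjoint except at the base point and transverse
to the arcs. The complement of a thin neighbourhood of the vertices and paths is a
disc. The arcs that cross its boundary spell a product of conjugates of the
$w_{i}$, in some order, and join its letters in inverse pairs inside the disc. So
this product is trivial.
\end{proof}

\begin{lemma}
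\label{Euler}Suppose that a picture has $V\geq1$ vertices, and that each label is
either a single letter or cyclically reduced. Then it has fewer than $6V$ sharp
corners.
\end{lemma}

\begin{proof}
We may assume that the picture is connected. Say it has $E$ arcs, $F$ faces, $p$
flat corners and $q$ sharp corners. Then $V-E+F=2$ and $2E=p+q$.

A face of length $1$ would arise from an arc whose two ends are consecutive on the
same vertex, and this is excluded by the hypothesis. So each sharp corner lies in
a face of length at least $3$, and $F\leq p/2+q/3$. Hence
\[
2\leq V-\frac{p+q}{2}+\frac{p}{2}+\frac{q}{3}=V-\frac{q}{6}.
\]
\end{proof}

\section{The first inequality: few bad markers}

In this section and the next we keep the notation of \S 3.

\begin{proposition}
\label{first}$\displaystyle\beta<6(k+1)+\sum_{n}(\varphi_{n}+6)V_{n}.$
\end{proposition}

\begin{proof}
There are two ways for a marker to be bad.

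\medskip\textbf{Case 1:} some corner between two of its successive letters is
sharp. Two different markers have at most their terminal letters $c$ in common, so
they share no such corner. The picture $\mathcal{P}$ has $1+k+\sum V_{n}$
vertices. By Lemma \ref{Euler}, the number of markers in this case is less than
$6(1+k+\sum V_{n})$.

\medskip\textbf{Case 2:} all these corners are flat, but the subword $z$ joined to
the marker is not a marker. Here $z$ spells some $\mu_{m}^{\pm1}$. It cannot lie
on a vertex with a single letter, and every occurrence of such a word in
$(cab)^{N}$ is a marker. So $z$ lies on a relator vertex.

The interior of $z$ is a maximal run of letters $a$ and $b$. Since the cores begin
and end with $c$, each such run is either the interior of a marker or contained in
a filler. So the interior letters of the given marker are joined to letters of a
filler. Different markers have disjoint interiors, and $\mathcal{P}$ has
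$\sum\varphi_{n}V_{n}$ filler letters in all. This therefore bounds the number of
markers in Case 2.

\medskip Adding the two estimates gives the result.
\end{proof}

\section{The second inequality: many bad markers}

\begin{proposition}
\label{second}$\displaystyle\beta\geq N+\frac{1}{6}\sum_{n}M_{n}V_{n}.$
\end{proposition}

\begin{proof}
A good marker spelling $\mu_{m}$ is joined to one spelling $\mu_{m}^{-1}$. No
marker spells $\mu_{1}^{-1}$, because all the $m(n,x,j)$ are at least $2$. Hence
the $N$ markers in $(cab)^{N}$ are bad.

Now fix $n$ with $V_{n}\geq1$, and fix $j\leq M_{n}$. By a \emph{$j$-marker} we
mean a marker that spells $\mu_{m(n,x,j)}^{\pm1}$ for some variable $x$. Each core
of a vertex labelled $r_{n}^{\pm1}$ contains exactly one $j$-marker, and there are
no others. Let $B$ be the number of bad $j$-markers. It will suffice to prove that
\begin{equation}
B\geq V_{n}/6, \label{B}
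\end{equation}
since the proposition then follows on summing over $j$ and $n$.

\medskip\textbf{Step 1.} \emph{A picture over $R_{n}$.} In each word
$\mu_{m}^{\pm1}$, exactly one letter $a$ is adjacent to a letter $c$; call this
the \emph{distinguished} letter. As the numbers $m(n,x,j)$ are all different, a
good $j$-marker in a core $U_{y}$ is joined to a good $j$-marker in a core
$U_{y^{-1}}$. Their distinguished letters are joined to each other.

Delete from $\mathcal{P}$ all vertices except the $V_{n}$ vertices labelled
$r_{n}^{\pm1}$, and all arcs except those joining the distinguished letters of
good $j$-markers. At the distinguished letter of each bad $j$-marker attach a
short new arc, leading to a small new vertex. Finally, label by $y$ the end of the
arc at the $j$-marker in a core $U_{y}$, and label the far end of each new arc by
the inverse letter.

The result is a picture $\mathcal{Q}$ over the alphabet of a free group. A vertex
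that was labelled $r_{n}^{\pm1}$ is now labelled $R_{n}^{\pm1}$, with the same
sign. In addition there are $B$ vertices labelled by single letters.

\medskip\textbf{Step 2.} \emph{Each of the $V_{n}$ old vertices has at least seven
sharp corners in $\mathcal{Q}$.} Let $yy^{\prime}$ be a rigid pair of $R_{n}$, and
consider its corner at a vertex labelled $R_{n}$. If this corner is flat, then
$yy^{\prime}$ is joined to a subword $(yy^{\prime})^{-1}$ of a label
$R_{n}^{\pm1}$. By rigidity, the only such subword in either of the two cyclic
words is the one in $R_{n}^{-1}$ that corresponds to the given pair. So an arc of
$\mathcal{Q}$ joins the $i$th letter of $R_{n}$ to the $i$th letter from the end
of $R_{n}^{-1}$, for some $i$.

In $\mathcal{P}$, this arc joins the distinguished letter of the $j$-marker in the
$i$th core of $r_{n}$ to the corresponding letter of $r_{n}^{-1}$. It is therefore
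cancelling, contrary to Lemma \ref{cancel}. Thus the corner is sharp. The same
argument applies to the pair $(yy^{\prime})^{-1}$ at a vertex labelled
$R_{n}^{-1}$. The claim follows since $R_{n}$ is admissible.

\medskip\textbf{Conclusion.} Lemma \ref{Euler}, applied to $\mathcal{Q}$, now
gives $7V_{n}<6(V_{n}+B)$. This implies (\ref{B}).
\end{proof}

The proof of the Key Theorem, and hence of Theorem \ref{main}, is complete.

\section{Changing the generators}

Let $G=\left\langle x_{1},\ldots,x_{d}\right\rangle$, and put
\[
X=\left\{ x_{i_{1}}x_{i_{2}}\cdots x_{i_{s}}\mid s\geq1,\ i_{1}<i_{2}<\cdots
<i_{s}\right\} .
\]
Then $|X|<2^{d}$. Define
\[
\widehat{X}=\{(x,x^{-1})\mid x\in X\},\qquad\Delta=\langle\widehat{X}\rangle\leq
G\times G.
\]
The elements of $\Delta$ are the pairs $(w,\overline{w}^{\,-1})$, where $w$ ranges
over the words on $X^{\pm1}$, evaluated in $G$.

\begin{lemma}
\label{Delta}$\Delta=\{(h,h^{\prime})\in G\times G\mid hh^{\prime}\in
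G^{\prime}\}$.
\end{lemma}

\begin{proof}
Clearly $\Delta$ is contained in the right-hand side, and projects onto both
factors. So it is enough to show that the normal subgroup
$D=\{g\mid(1,g)\in\Delta\}$ of $G$ contains $G^{\prime}$. For $i<j$ we have
\[
(x_{i},x_{i}^{-1})\,(x_{j},x_{j}^{-1})\,\bigl(x_{i}x_{j},(x_{i}x_{j})^{-1}
\bigr)^{-1}=(1,[x_{i},x_{j}]).
\]
Hence $G/D$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{some}]
Let $g\in G$. The set $X\cup\{1\}$ contains a representative for each coset of the
squares in $G/G^{\prime}$. So $g\equiv h^{2}x\pmod{G^{\prime}}$ for some $h\in G$
and $x\in X\cup\{1\}$. By Lemma \ref{Delta} we have $(h,g^{-1}hx)\in\Delta$. This
means that there is a word $w$ with
\[
w=h,\qquad\overline{w}=x^{-1}h^{-1}g
\]
in $G$. Then $g=wx\overline{w}$ is a palindrome.
\end{proof}

\section{Soluble groups and wreath products}

We shall use the following observation. If $x$ is a generator, $m\in\mathbb{Z}$
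and $w$ is a word, then
\begin{equation}
wx^{m}w^{-1}=(wx^{m}\overline{w})\cdot(\overline{w}^{\,-1}w^{-1}) \label{two}
\end{equation}
is a product of two palindromes.

\medskip

\begin{proof}[Proof of Theorem \ref{soluble}]
(i) Say $X=\{x_{1},\ldots,x_{d}\}$, and let $\mathfrak{X}$ be the set of all
conjugates of powers of the $x_{i}$. In view of (\ref{two}), it suffices to show
that $G=\mathfrak{X}^{\ast m}$ for some $m$. We argue by induction on the derived
length, the case $G=1$ being trivial.

Let $A$ be the last non-trivial term of the derived series. The group $G/A$ has
finite commutator width, so $G=\mathfrak{X}^{\ast m}A$ for some $m$. Since $A$ is
abelian, the elements
\[
[a_{1},x_{1}]\cdots[a_{d},x_{d}]\qquad(a_{1},\ldots,a_{d}\in A)
\]
form a subgroup. It is normalized by each $x_{i}$, and $A$ is central modulo it,
so it is equal to $[A,G]$. Thus $[A,G]\subseteq\mathfrak{X}^{\ast2d}$.

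Now let $u,v\in G$, and write $u=za$ with $z\in\mathfrak{X}^{\ast m}$ and
$a\in A$. Then
\[
[u,v]=[z,v]^{a}\,[a,v]\in\mathfrak{X}^{\ast(2m+2d)}.
\]
As $G=\mathfrak{X}^{\ast d}G^{\prime}$, we conclude that
$G=\mathfrak{X}^{\ast(d+k(2m+2d))}$, where $k$ is the commutator width of $G$.

\medskip(ii) One implication is (i). For the other, let $G$ be a finitely
generated soluble group of derived length $n$, and form $\Delta$ and $\widehat{X}$
as in \S 7. Then $\Delta$ also has derived length $n$, so by hypothesis
$k=\pw(\Delta,\widehat{X})$ is finite.

A palindrome on $\widehat{X}^{\pm1}$ represents an element of the form
$(h,h^{-1})$. If $g\in G^{\prime}$ then $(1,g)\in\Delta$ by Lemma \ref{Delta}, so
there exist $h_{1},\ldots,h_{k}\in G$ with $h_{1}\cdots h_{k}=1$ and
$g=h_{1}^{-1}\cdots h_{k}^{-1}$. Putting $z=h_{2}^{-1}\cdots h_{k}^{-1}$, we have
\[
g=h_{1}^{-1}\cdots h_{k}^{-1}\,h_{1}\cdots h_{k}=[h_{1},z^{-1}]\cdot
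h_{2}^{-1}\cdots h_{k}^{-1}\,h_{2}\cdots h_{k}.
\]
Repeating this step, we express $g$ as a product of at most $k$ commutators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
Say $Y=\{y_{1},\ldots,y_{r}\}$. The base group consists of the finitely supported
functions $f:B\rightarrow A$, with $f^{y}(b)=f(by^{-1})$, and we identify $A$ with
the functions supported at $1$. Given such an $f$, we shall find
$v_{1},\ldots,v_{r}$ in the base group with
\begin{equation}
f\in[v_{1},y_{1}]\cdots[v_{r},y_{r}]\cdot A. \label{f}
\end{equation}
This is enough: each $[v_{i},y_{i}]=(y_{i}^{-1})^{v_{i}}y_{i}$ is a product of
three palindromes by (\ref{two}), and each element of $A\wr B$ has the form $fb$
with $b\in B$.

Condition (\ref{f}) amounts to the system of equations
\begin{equation}
f(b)=\prod_{i=1}^{r}v_{i}(b)^{-1}v_{i}(by_{i}^{-1})\qquad(1\neq b\in B).
\tag{$E_b$}
\end{equation}
Attach the unknown $v_{i}(b)$ to the edge from $b$ to $by_{i}$ in the Cayley graph
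of $B$. Then $(E_{b})$ involves just the edges incident with $b$.

Choose a finite subtree $T$ of the Cayley graph that contains $1$ and the support
of $f$. Give the value $1$ to every unknown whose edge is not in $T$. Then
$(E_{b})$ holds for all $b\notin T$. Now take the vertices $b\neq1$ of $T$ in
order of decreasing distance from $1$ in $T$. The unknown on the edge of $T$
leading from $b$ towards $1$ occurs exactly once in $(E_{b})$, and all the other
unknowns in that equation have already received values. So we can solve $(E_{b})$
for it. In this way we satisfy all the equations, and (\ref{f}) follows.
\end{proof}

\end{document}
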